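\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\backslash}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{Minor systems and deletion-contraction invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krajewski, Moffatt and Tanasa showed that a deletion-contraction recursion on a minor system is well defined whenever its coefficients are uniform. We replace this sufficient condition with a necessary and sufficient one, valid for every minor system and every commutative ring. We deduce that a recursion over an integral domain, with nonzero values on the objects with at most one element, is well defined as soon as it is well defined on the objects with at most five elements. Five is best possible, and without the nonvanishing hypothesis there is no bound.

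We then determine all well-defined recursions on the ten minor systems of Krajewski, Moffatt and Tanasa. For $k$-polymatroids we allow the coefficients to be arbitrary functions of the type of an element and classify the resulting invariants, extending a theorem of Oxley and Whittle from $k=2$ to every $k$.
\end{abstract}

\maketitle

\section{Introduction and overview}

A deletion-contraction recursion computes a value by removing the elements of an object one at a time. It defines an invariant only if the value does not depend on the order of removal. For matroids every choice of coefficients has this property, and every resulting invariant can be read off from the Tutte polynomial. This is why the Tutte polynomial is called universal.

T.~Krajewski, I.~Moffatt and A.~Tanasa \cite{KMT} attached a canonical Tutte polynomial to a \emph{minor system}, that is, to a class of objects with commuting operations of deletion and contraction. Their deletion-contraction and universality theorems concern the recursion
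\begin{equation}\label{e.rec}
F(S)=b(S/e^c)\,F(S\ba e)+a(S\ba e^c)\,F(S/e),
\end{equation}
where $a$ and $b$ are functions on the one-element objects. They assume that $a$ and $b$ are \emph{uniform}. C.~Dupont, A.~Fink and L.~Moci \cite{DFM} recast uniform coefficients as norms, showed that uniformity can be tested on two-element objects, allowed several objects with empty ground set, and constructed a Tutte character that is universal for recursions whose coefficients are norms. Related universality theorems are known for embedded graphs \cite{HM} and for $k$-polymatroids \cite{BEM}.

These theorems prescribe the form of the coefficients in advance. Arbitrary coefficients have been treated for particular classes. For coloured matroids and graphs, T.~Zaslavsky \cite{Za} and B.~Bollob\'as and O.~Riordan \cite{BR} found the exact conditions for independence of order, and J.~Ellis-Monaghan and L.~Traldi \cite{ET} extended these to minor-closed classes. There it is enough to examine objects with at most three elements. J.~Oxley and G.~Whittle \cite{OW} classified the deletion-contraction invariants of $2$-polymatroids.

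Here we ask what happens on a general minor system when nothing is assumed about the form of the coefficients. We obtain the following answers.
\begin{itemize}
\item The recursion \eqref{e.rec}, with initial value $1$, is well defined if and only if $a$ and $-b$ have the same iterated commutators under convolution (Theorem~\ref{t.crit}). Uniformity is the case in which all these commutators vanish. Some solutions cannot be obtained from any uniform coefficients (Example~\ref{x.fact}).
\item Over an integral domain, if the values on objects with at most one element are nonzero, then it is enough to examine objects with at most \emph{five} elements (Theorem~\ref{t.five}). Four elements are not enough, and without the nonvanishing hypothesis no number is (Theorem~\ref{t.sharp}).
\item For each of the ten minor systems in \cite{KMT}, the converse of their theorem holds with one exception. Over an integral domain, \eqref{e.rec} is well defined only if $a$ and $b$ are uniform or $b=-a$ (Theorem~\ref{t.ten}).
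\item For $k$-polymatroids we let both coefficients depend on both $S\ba e^c$ and $S/e^c$. For every $k$, each resulting invariant is a specialisation of the canonical Tutte polynomial or lies in one of two families of monomials (Theorem~\ref{t.poly}).
\end{itemize}

Section~\ref{s.def} contains the definitions. Section~\ref{s.prop} proves the results that hold for all minor systems, and Section~\ref{s.ex} treats the particular classes.

\section{The definition of a deletion-contraction invariant}\label{s.def}

\subsection{Minor systems and selectors}

\begin{definition}
A \emph{minor system} is a set $\mathcal S$ of objects, each with a finite ground set $E(S)$, together with objects $S\ba e$ and $S/e$ on $E(S)-e$ for each $S\in\mathcal S$ and $e\in E(S)$. Operations on distinct elements are required to commute.
\end{definition}

This is the definition of \cite{KMT}, except that, as in \cite{DFM}, objects are labelled and several may have empty ground set. No product is needed. We write $\mathcal S_n$ for the set of $n$-element objects, $A^c$ for $E(S)-A$, and $S|A$ for $S\ba A^c$. The minors of an object, including the object itself, form a minor system.

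Let $R$ be a commutative ring. A \emph{selector} is a function $\mathcal S_1\to R$. Fix selectors $a,b$ and initial values $\tau:\mathcal S_0\to R$. The recursion \eqref{e.rec} is \emph{well defined} if some $F:\mathcal S\to R$ extends $\tau$ and satisfies \eqref{e.rec} for all $S$ and all $e\in E(S)$. Such an $F$ is unique.

A selector $a$ is \emph{uniform} if, for every $S$, the product $\prod_i a\big((S/\{e_1,\dots,e_{i-1}\})|e_i\big)$ is the same for all orderings $e_1,\dots,e_n$ of $E(S)$. As observed in \cite{DFM}, it suffices to consider adjacent transpositions, so this is equivalent to
\[ a(T|e)\,a(T/e)=a(T|f)\,a(T/f)\quad\text{whenever } E(T)=\{e,f\}. \]

\subsection{Convolution and commutators}

The functions $\mathcal S\to R$ form an associative algebra under the convolution product, which we write as juxtaposition:
\[ (\xi\eta)(S)=\sum_{A\subseteq E(S)}\xi(S|A)\,\eta(S/A). \]
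Its identity $1$ is the indicator function of $\mathcal S_0$. We extend $a$, $b$ and $\tau$ by zero. For an element $e$, let $p_e$ and $q_e$ agree with $a$ and $-b$, respectively, on the objects with ground set $\{e\}$, and vanish elsewhere. Set
\[ c_e:=p_e-q_e,\qquad D_e\xi:=p_e\xi-\xi q_e. \]
The right-hand side of \eqref{e.rec} is then $(D_eF)(S)$. This way of writing the recursion is a labelled form of the differential equation used for matroids by G.~Duchamp et al.\ \cite{DHKT}.

A \emph{word} is a sequence $w=e_1\cdots e_n$ of distinct elements. We define
\[ F_w:=D_{e_1}\cdots D_{e_n}\tau. \]
If $w$ is an ordering of $E(S)$, then $F_w(S)$ is the value obtained by applying \eqref{e.rec} first to $e_1$, then to $e_2$, and so on. With $[\xi,\eta]=\xi\eta-\eta\xi$, we also define, for $n\ge2$,
\[ P_w:=[p_{e_1},[p_{e_2},\dots,[p_{e_{n-1}},p_{e_n}]\cdots]],\qquad
Q_w:=[q_{e_1},[q_{e_2},\dots,[q_{e_{n-1}},q_{e_n}]\cdots]]. \]
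Both are supported on objects with ground set $\{e_1,\dots,e_n\}$. The selector $a$ is uniform if and only if every $P_{ef}$ is zero, and in that case every $P_w$ is zero.

\begin{definition}
An object $S$ is \emph{consistent} if, for each minor $T$ of $S$, the value $F_w(T)$ is the same for all orderings $w$ of $E(T)$. An \emph{obstruction} is an inconsistent object whose proper minors are all consistent.
\end{definition}

Thus \eqref{e.rec} is well defined exactly when there are no obstructions.

We need one more piece of notation. Suppose that $S$ is fixed and that $\xi$ is supported on objects with ground set $Z\subseteq E(S)$. For $A\subseteq E(S)-Z$ we write $\xi\at A:=\xi((S/A)|Z)$. If $\eta$ is supported on objects with a ground set $Z'$ disjoint from $Z\cup A$, then
\begin{equation}\label{e.prod}
(\xi\eta)\at A=\xi\at A\,\eta\at{A\cup Z}.
\end{equation}

\section{Properties of deletion-contraction invariants}\label{s.prop}

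\subsection{State sums}

In \cite{KMT} the Tutte polynomial of a Hopf algebra is defined for all selectors as the product of convolution exponentials $\exp(a)\exp(b)$, and is shown to satisfy \eqref{e.rec} when the selectors are uniform. We first note that it is the only candidate for a solution, whether or not they are uniform.

\begin{proposition}\label{p.avg}
Suppose that $R$ is a $\mathbb Q$-algebra. The average of $F_w(S)$ over all orderings $w$ of $E(S)$ is $(\exp(a)\,\tau\exp(b))(S)$. In particular, if \eqref{e.rec} is well defined then $F=\exp(a)\,\tau\exp(b)$.
\end{proposition}

\begin{proof}
Expanding $F_w$ gives one term for each $A\subseteq E(S)$. It is the product of the $p_e$ with $e\in A$, in the order of $w$, then $\tau$, then the $-q_e$ with $e\in A^c$, in the reverse order. Every pair of orderings of $A$ and $A^c$ arises from the same number of words $w$. The average of this term is therefore $\exp(a)_A\,\tau\,\exp(b)_{A^c}$, where a subscript denotes restriction to objects with that ground set. Now sum over $A$.
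\end{proof}

\subsection{When the recursion is well defined}

\begin{theorem}\label{t.crit}
Let $\mathcal S$ be a minor system, $R$ a commutative ring, and $a,b,\tau$ arbitrary. The following are equivalent.
\begin{enumerate}
\item The recursion \eqref{e.rec} is well defined.
\item $P_w\tau=\tau Q_w$ for every word $w$ of length at least two.
\end{enumerate}
If $\tau=1$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item $P_{ef}=Q_{ef}$ for every word $ef$, and $[c_g,P_w]=0$ for every word $gw$ of length at least three.
\end{enumerate}
\end{theorem}

The criterion is modelled on a familiar fact from differential geometry: a gauge transformation between two connections intertwines their curvatures and all covariant derivatives of these. The proof rests on the following lemma.

\begin{lemma}\label{l.first}
Let $S$ have $n\geq2$ elements, and suppose that its proper minors are consistent. For an ordering $w=e_1\cdots e_n$ of $E(S)$, the value $F_w(S)$ depends only on $e_1$. Denoting it by $\nu_{e_1}$, we have
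\[ (P_w\tau-\tau Q_w)(S)=(-1)^n(\nu_{e_{n-1}}-\nu_{e_n}). \]
\end{lemma}

\begin{proof}
The first claim holds because $S\ba e_1$ and $S/e_1$ are consistent. For the second, let
\[ B_i:=[D_{e_i},[D_{e_{i+1}},\dots,[D_{e_{n-1}},D_{e_n}]\cdots]]. \]
The commutator of the operators $\xi\mapsto p\xi-\xi q$ and $\xi\mapsto p'\xi-\xi q'$ is $\xi\mapsto[p,p']\xi-\xi[q,q']$. Hence $B_1\tau=P_w\tau-\tau Q_w$.

For $i\le n-2$ we have $B_i=D_{e_i}B_{i+1}-B_{i+1}D_{e_i}$. Since $B_{i+1}$ is a commutator, the function $D_{e_i}B_{i+1}D_{e_{i-1}}\cdots D_{e_1}\tau$ is an integer combination of functions $F_{w'}$ whose coefficients sum to zero. Each of these words $w'$ begins with $e_i$, so the combination vanishes at $S$. Using this for $i=1,\dots,n-2$ in turn gives
\[ (B_1\tau)(S)=(-1)^{n-2}\big([D_{e_{n-1}},D_{e_n}]D_{e_{n-2}}\cdots D_{e_1}\tau\big)(S)=(-1)^n(\nu_{e_{n-1}}-\nu_{e_n}).\qedhere \]
\end{proof}

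\begin{proof}[Proof of Theorem~\ref{t.crit}]
If the first condition holds, then Lemma~\ref{l.first} applies to every object and all the $\nu_e$ are equal, giving the second. If the second holds and $S$ is an obstruction, then the lemma gives $\nu_e=\nu_f$ for all $e,f\in E(S)$, a contradiction. Finally, $P_w=Q_w$ implies
\begin{equation}\label{e.step}
P_{gw}-Q_{gw}=[c_g,P_w].
\end{equation}
So for $\tau=1$ the second and third conditions are equivalent, by induction on the length of the word.
\end{proof}

When $a$ and $b$ are uniform, the second condition reads $0=0$, and we recover the existence statements of \cite{KMT,DFM}. The next example shows that the theorem admits new invariants, and not just new coefficients for old ones.

\begin{example}\label{x.fact}
Take as objects the finite sets with an integer weight $x_e$ on each element. Deletion removes an element. Contraction removes it and subtracts $1$ from every other weight. Identify a one-element object with its weight, and set $a(x)=x$, $b(x)=1-x$ and $\tau=1$. On an $n$-element object the coefficients in \eqref{e.rec} are $n-x_e$ and $x_e$, so $F(S)=|E(S)|!$ is a solution.

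Suppose that selectors $a',b'$ give the same invariant. The one-element objects give $b'=1-a'$, and the two-element objects then give $a'(x)-a'(x-1)=1$. Put $m=a'(0)$. Uniformity of $a'$ on the object with weights $1$ and $0$ would require $(m+1)(m-1)=m^2$. Hence $F$ does not arise from uniform selectors.
\end{example}

\subsection{Five elements suffice}

Theorem~\ref{t.crit} imposes conditions on objects of every size. Unless the invariant vanishes on a very small object, the conditions beyond size five are redundant.

\begin{theorem}\label{t.five}
Let $\mathcal S$ be a minor system and $R$ an integral domain. Suppose that the recursion assigns a nonzero value to each object with at most one element. (For $\tau=1$ this says that $a+b$ is nowhere zero on $\mathcal S_1$.) Then every obstruction has at most five elements. Thus \eqref{e.rec} is well defined on $\mathcal S$ if and only if it is well defined on $\mathcal S_0\cup\dots\cup\mathcal S_5$.
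\end{theorem}

\begin{proof}
We may replace $R$ with its field of fractions, so that $\tau$ is invertible. Replacing each $q_e$ with $\tau q_e\tau^{-1}$, and $\tau$ with $1$, changes each $F_w$ into $F_w\tau^{-1}$. This divides $F_w(T)$ by $\tau(T/E(T))$, so it affects neither consistency nor the hypothesis. We may therefore assume that $\tau=1$.

Suppose that $S$ is an obstruction with ground set $E$, where $n=|E|\ge6$. We work in the system of minors of $S$. By hypothesis every $c_x\at A$ is nonzero. Let $v$ be an ordering of a set $Z\subseteq E$ with $2\le|Z|\le n-2$. Theorem~\ref{t.crit}, applied to the proper minors of $S$, gives $[c_x,P_v]=0$ for $x\in E-Z$. By \eqref{e.prod} this says that
\begin{equation}\label{e.move}
c_x\at A\,P_v\at{A\cup x}=P_v\at A\,c_x\at{A\cup Z}\qquad\text{for } A\subseteq E-Z-x.
\end{equation}
It follows that $P_v\at A$ is nonzero either for all $A\subseteq E-Z$ or for none. In the first case we call $v$ \emph{live}. A suffix of a live word is live, provided that it has length at least two.

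In the notation of Lemma~\ref{l.first}, choose $e,f$ with $\nu_e\neq\nu_f$. Choose two further elements $g,h$, and let $X=E-\{g,h\}$. Let $w$ be any ordering of $X$ that ends in $ef$. Since the proper minors of $S$ are consistent, $P_{hw}=Q_{hw}$. Lemma~\ref{l.first} and \eqref{e.step} now give
\begin{equation}\label{e.nonzero}
[c_g,[p_h,P_w]]\at\emptyset=(-1)^n(\nu_e-\nu_f)\neq0.
\end{equation}
So every such $w$ is live. By taking suffixes, every set $Z$ with $\{e,f\}\subseteq Z\subseteq X$ has a live ordering $v$ that ends in $ef$.

For $A\subseteq X$ define
\[ \theta(A):=\frac{[c_g,p_h]\at A}{(c_gc_h)\at A}. \]
Take $Z$ and $v$ as above, and $A\subseteq X-Z$. Since $[c_g,P_v]=0$, the Jacobi identity gives $[c_g,[p_h,P_v]]=[[c_g,p_h],P_v]$. Two applications of \eqref{e.move} give
\[ (c_gc_h)\at A\,P_v\at{A\cup\{g,h\}}=P_v\at A\,(c_gc_h)\at{A\cup Z}. \]
Combining these with \eqref{e.prod}, we obtain
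\begin{equation}\label{e.theta}
[c_g,[p_h,P_v]]\at A=P_v\at A\cdot(c_gc_h)\at{A\cup Z}\cdot\big(\theta(A)-\theta(A\cup Z)\big).
\end{equation}
The first two factors on the right are nonzero. If $Z\neq X$, then the left-hand side is evaluated on a proper minor of $S$, and so it vanishes by Theorem~\ref{t.crit}. Therefore
\begin{equation}\label{e.period}
\theta(A)=\theta(A\cup Z)\qquad\text{whenever }\{e,f\}\subseteq Z\subsetneq X\text{ and }A\subseteq X-Z.
\end{equation}

Choose $i\in X-\{e,f\}$. As $|X|\ge4$, we can apply \eqref{e.period} with $Z=\{e,f,i\}$, with $Z=\{e,f\}$, and with $Z=X-i$. This gives
\[ \theta(\emptyset)=\theta(\{e,f,i\})=\theta(\{i\})=\theta(X). \]
Now \eqref{e.theta} with $Z=X$ contradicts \eqref{e.nonzero}.
\end{proof}

\subsection{Sharpness}

\begin{theorem}\label{t.sharp}
Let $R=\mathbb Z$ and $\tau=1$.
\begin{enumerate}
\item On the minor system of integer polymatroids there are selectors with $a+b$ identically $1$ on $\mathcal S_1$ for which there is a five-element obstruction.
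\item For every $n\ge3$ there is a minor system, with nowhere-zero selectors $a$ and $b$, whose only obstruction has $n$ elements.
\end{enumerate}
\end{theorem}

The minors of the obstruction in the first part form a system on which the recursion passes every test on at most four elements but is not well defined.

\begin{proof}
For the first part, identify a one-element polymatroid with its rank $r$, and set $a(r)=r$ and $b(r)=1-r$. For a polymatroid with rank function $\rho$ we then have
\[ p_x\at A=\rho(A\cup x)-\rho(A),\qquad q_x\at A=p_x\at A-1,\qquad c_x\at A=1. \]
The sum $p_x\at A+p_y\at{A\cup x}$ is symmetric in $x$ and $y$, so $P_{xy}=Q_{xy}$. Also $[c_g,P_w]\at A=P_w\at{A\cup g}-P_w\at A$. By Theorem~\ref{t.crit}, we need a five-element polymatroid in which $P_w\at A$ is independent of $A$ for all words of length two or three, but not for all words of length four.

Let the ground set be $L\cup e$, where $|L|=4$. For $A\subseteq L$ with $|A|=m$, define $\rho$ by the first two rows of the table. The other rows record its increments, where $i\in L-A$.
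\[
\begin{array}{r|rrrrr}
m&0&1&2&3&4\\\hline
\rho(A)&0&15&26&34&39\\
\rho(A\cup e)&14&23&32&37&39\\\hline
s_m=p_e\at A&14&8&6&3&0\\
\lambda_m=p_i\at A&15&11&8&5&\\
\mu_m=p_i\at{A\cup e}&9&9&5&2&
\end{array}
\]
The increments are nonnegative and do not increase as the set grows, so $\rho$ is a polymatroid. By symmetry $P_w=0$ if the last two letters of $w$ lie in $L$. Up to sign, the remaining commutators of length at most four are, for distinct $h,i,j\in L$,
\begin{align*}
P_{ei}\at A&=s_m\mu_m-\lambda_ms_{m+1}=6&&(m=0,1,2,3),\\
P_{jei}\at A&=6(\lambda_m-\mu_{m+1})=36&&(m=0,1,2),\\
P_{hjei}\at A&=36(\lambda_m-\mu_{m+2})&&(m=0,1).
\end{align*}
The last is $360$ for $m=0$ and $324$ for $m=1$, as required. (The recursion gives $3652$ if $e$ is removed first, and $3616$ otherwise.)

For the second part, fix an $n$-element set $E$ and $e\in E$. The objects are the pairs $(A,B)$ with $A\subseteq B\subseteq E$. The ground set of $(A,B)$ is $B-A$, and $(A,B)\ba x=(A,B-x)$ and $(A,B)/x=(A\cup x,B)$. Let $a$ be $2$ on $(E-e,E)$ and $1$ on the rest of $\mathcal S_1$. Let $b$ be $-2$ on the objects $(\emptyset,\{x\})$ and $-1$ on the rest of $\mathcal S_1$.

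If $A\ne\emptyset$, then $b=-a$ on the minors of $(A,B)$. If $B\ne E$, then both selectors are uniform on those minors. So by Theorem~\ref{t.crit} every object other than $S=(\emptyset,E)$ is consistent. Let $gw$ be an ordering of $E$ ending in $e$. The coefficients of the monomials in $P_w$ sum to zero. Exactly one monomial ends in $p_e$, and it has coefficient $1$. Hence $P_w\at\emptyset=0$ and $P_w\at{\{g\}}=1$. Since $c_g\at\emptyset=-1$, we get $[c_g,P_w](S)=-1$, and $S$ is inconsistent.
\end{proof}

\section{Examples in detail}\label{s.ex}

Throughout this section the initial values are $\tau=1$.

\subsection{The Tutte, Las Vergnas, Bollob\'as--Riordan, Krushkal and Penrose polynomials}

Ten minor systems are treated in \cite[Section~4]{KMT}, to which we refer for their definitions. For matroids, graphs, matroid perspectives and graphs in pseudo-surfaces, it is shown there that selectors with independent indeterminate values are uniform. So on those four systems \eqref{e.rec} is always well defined. To each of the other six we attach a quadratic expression $\omega(a)$ in the values of a selector.

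\begin{itemize}
\item \emph{Vertex partitioned graphs in surfaces.} A one-edge object is of kind 1 if its edge joins different blocks, 2 if it is a separating loop, 3 if it joins distinct vertices in one block, 4 if it is a one-sided loop, and 5 if it is a two-sided non-separating loop. A selector takes a value $a_i$ on kind $i$. Here $\omega(a)=a_4^2-a_3a_5$.
\item \emph{Vertex partitioned ribbon graphs.} The same, with kinds 2 and 5 identified.
\item \emph{Ribbon graphs, and delta-matroids.} The one-element objects are a non-loop, an orientable loop and a non-orientable loop, or their delta-matroids $D_c,D_o,D_n$. Here $\omega(a)=a_n^2-a_ca_o$.
\item \emph{The two Penrose systems.} These consist of the vf-safe delta-matroids, with $D/e$ as deletion and $(D+e)/e$ as contraction, and of the ribbon graphs with the corresponding operations. Here $\omega(a)=a_c^2-a_oa_n$.
\end{itemize}

We use two results of \cite{KMT}: for indeterminates $x_i$, the selector $(x_1,x_2,x_3,\sqrt{x_3x_4},x_4)$ is uniform on vertex partitioned graphs in surfaces, and $(a_c,a_o,a_n)=(x_1,x_2,\sqrt{x_1x_2})$ is uniform on delta-matroids.

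\begin{theorem}\label{t.ten}
On each of these six minor systems, and over any commutative ring, \eqref{e.rec} is well defined if and only if
\begin{equation}\label{e.ten}
\omega(a)=\omega(b)\qquad\text{and}\qquad\omega(a)\,\big(a(U)+b(U)\big)=0\ \text{ for all }U\in\mathcal S_1.
\end{equation}
Consequently, on all ten systems, \eqref{e.rec} is well defined over an integral domain if and only if $a$ and $b$ are both uniform or $b=-a$.
\end{theorem}

When $b=-a$ the invariant vanishes on every nonempty object, just as it does for $a=b=0$. So over an integral domain every solution of \eqref{e.rec} on these systems comes from uniform selectors.

\begin{proof}
We begin with vertex partitioned graphs in surfaces. Let $E(T)=\{e,f\}$. By the quoted uniformity, the multisets of kinds of $\{T|e,T/e\}$ and $\{T|f,T/f\}$ are either equal or are $\{4,4\}$ and $\{3,5\}$ in some order. Hence
\begin{equation}\label{e.sigma}
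P_{ef}(T)=\sigma\,\omega(a)\quad\text{and}\quad Q_{ef}(T)=\sigma\,\omega(b),\qquad\text{for some }\sigma\in\{0,1,-1\}.
\end{equation}
In particular every value of every $P_w$ is a multiple of $\omega(a)$. If \eqref{e.ten} holds, then $P_{ef}=Q_{ef}$ and $c_gP_w=P_wc_g=0$, so the recursion is well defined by Theorem~\ref{t.crit}.

Conversely, suppose that it is well defined. Write $\omega=\omega(a)$ and $\gamma_i=a_i+b_i$. Let $K$ be the one-vertex graph in the Klein bottle with a one-sided loop $e$ and a two-sided loop $f$ that cross at the vertex. Then $K|e$, $K/e$, $K|f$, $K/f$ are of kinds $4,4,5,3$. This remains true if handles or crosscaps are added to the face. Thus $P_{ef}(K)=\omega$, and $P_{ef}=Q_{ef}$ gives $\omega(a)=\omega(b)$. For an object $S$ on $\{e,f,g\}$, the condition $[c_g,P_{ef}]=0$ reads
\begin{equation}\label{e.three}
c_g(S|g)\,P_{ef}(S/g)=P_{ef}(S\ba g)\,c_g(S/\{e,f\}).
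\end{equation}
Note that $P_{ef}(T)=0$ if neither edge of $T$ has its kind changed by contracting the other.

First subdivide the edge $e$ of $K$ into $e$ and $g$. Put the new vertex either in a block of its own or in the block of the old vertex. Then $S/g=K$, and $S|g$ is of kind 1 or 3, respectively. In $S\ba g$ the edge $e$ is pendant, and $P_{ef}(S\ba g)=0$. So $\gamma_1\omega=\gamma_3\omega=0$.

Next add to $K$ an edge $g$ that bounds a digon with $e$. Either keep the surface, or join its two faces by a handle. Then $P_{ef}(S\ba g)=\omega$, and $S/\{e,f\}$ is of kind 2 or 5, respectively. In $S/g$ the loop $e$ is of that same kind and $f$ is of kind 4, and neither kind is changed by contracting the other edge. So $\gamma_2\omega=\gamma_5\omega=0$.

Finally let $S$ be the cellularly embedded one-vertex graph whose edge ends occur in the cyclic order $efegfg$, with $e$ the only one-sided loop. Then $P_{ef}(S\ba g)=\omega$. Neighbourhoods of $e\cup f$ and of $e\cup f\cup g$ each have one boundary component, so $S/\{e,f\}$ is of kind 4. As $S|g$ is of kind 5, the left-hand side of \eqref{e.three} is a multiple of $\gamma_5\omega=0$. So $\gamma_4\omega=0$, and \eqref{e.ten} holds.

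Forgetting the surface, and then the partition, are surjections that commute with deletion and contraction. The results for vertex partitioned ribbon graphs and for ribbon graphs are therefore the special cases in which the selectors identify kinds 2 and 5, and then also kinds 1 and 3.

For delta-matroids, \eqref{e.sigma} follows from the second quoted uniformity, and gives sufficiency as before. Necessity follows from the ribbon graph case, since passing from a ribbon graph to its delta-matroid commutes with deletion and contraction \cite{CMNR1}. This argument applies to every minor-closed class of delta-matroids containing the ribbon-graphic ones.

For the Penrose systems let $\Phi(D)=D^*+E(D)$. This map permutes the vf-safe delta-matroids, and also the ribbon-graphic ones \cite{CMNR2}. The identities $(D/e)^*=D^*\ba e$, $(D+e)\ba e=D\ba e$ and $((D+e)/e)^*=(D^*+e)/e$ (see \cite{CMNR2,KMT}) give
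\[ \Phi(D/e)=\Phi(D)\ba e,\qquad\Phi((D+e)/e)=\Phi(D)/e. \]
Also $\Phi$ sends $D_c,D_o,D_n$ to $D_n,D_c,D_o$. The Penrose operations on ribbon graphs induce those on their delta-matroids \cite{CMNR2}, so both Penrose systems reduce to the previous paragraph.

The last assertion of the theorem follows from \eqref{e.ten}, since a selector $a$ is uniform exactly when $\omega(a)=0$.
\end{proof}

\subsection{The Tutte invariants of $k$-polymatroids}

Fix $k\ge1$. A \emph{$k$-polymatroid} on $E$ is an increasing submodular function $\rho:2^E\to\mathbb Z$ with $\rho(\emptyset)=0$ and $\rho(e)\le k$ for all $e$. Deletion is restriction, and $(\rho/e)(A)=\rho(A\cup e)-\rho(e)$. Put $\bar\rho(e)=\rho(E)-\rho(E-e)$. The \emph{type} of $e$ is the pair $(i,j)=(\rho(e),\bar\rho(e))$, where $k\ge i\ge j\ge0$. It records the two minors $\rho|e$ and $\rho/e^c$.

Let $\K$ be an algebraically closed field. (Any integral domain embeds in one.) A \emph{Tutte invariant} is a $\K$-valued function $F$ on $k$-polymatroids, equal to $1$ on the empty one, for which there are constants $u_{ij},v_{ij}$ such that
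\begin{equation}\label{e.type}
F(\rho)=u_{ij}F(\rho\ba e)+v_{ij}F(\rho/e)\qquad\text{whenever $e$ has type }(i,j).
\end{equation}
The recursion \eqref{e.rec} is the case $u_{ij}=b_j$, $v_{ij}=a_i$. We use the convention $0^0=1$.

\begin{theorem}\label{t.poly}
For every $k\geq1$, the Tutte invariants of $k$-polymatroids are exactly the following functions, where all parameters range over $\K$:
\begin{align}
F(\rho)&=\sum_{A\subseteq E}x_1^{\rho(A)}\,x_2^{k|A|-\rho(A)}\,y_1^{\rho(E)-\rho(A)}\,y_2^{k|A^c|-\rho(E)+\rho(A)},\tag{I}\\
F(\rho)&=t^{\,\sum_e\rho(e)-\rho(E)}\prod_{e\in E}z_{\rho(e)},\tag{II}\\
F(\rho)&=t^{\,\rho(E)-\sum_e\bar\rho(e)}\prod_{e\in E}z_{\bar\rho(e)}.\tag{III}
\end{align}
\end{theorem}

Family (I) is the canonical Tutte polynomial for the uniform selectors $a_i=x_1^ix_2^{k-i}$ and $b_i=y_1^iy_2^{k-i}$. Its recursion is known \cite{BEM,CMRW}, and the universality theorem of K.~Berrekkal, J.~Ellis-Monaghan and M.~Moody \cite[Theorem~3.1]{BEM} treats coefficients of exactly this form. The point of Theorem~\ref{t.poly} is that the list is complete. The classification for $k=2$, including its exceptional invariants, is due to Oxley and Whittle \cite{OW}.

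We set up some notation. Let $F$ satisfy \eqref{e.type}. An element of type $(i,i)$ has $\rho\ba e=\rho/e$, so for this type only the sum $z_i:=u_{ii}+v_{ii}$ matters. It is the value of $F$ on the one-element polymatroid of rank $i$. For $0\le j<k$ put $u_j:=u_{j+1,j}$ and $v_j:=v_{j+1,j}$. We call the $z_i$, $u_j$ and $v_j$ the \emph{basic coefficients}. Types are unchanged by taking direct sums, so $F$ is multiplicative over direct sums, by induction.

A \emph{configuration} assigns to each $e\in E$ a subspace $L_e$ of a rational vector space and an integer \emph{colour} $m_e\ge0$, with $\dim L_e+m_e\le k$. We identify it with the $k$-polymatroid
\[ \rho(A)=\dim\sum_{e\in A}L_e+\sum_{e\in A}m_e. \]
Contraction of $e$ is passage to the quotient by $L_e$. We call $e$ a \emph{point} if $\dim L_e\le1$ and $m_e<k$. A point of colour $j$ is a \emph{loop}, of type $(j,j)$, if $L_e=0$. It is a \emph{coloop}, of type $(j+1,j+1)$, if $L_e$ is not in the span of the other subspaces. Otherwise it is \emph{ordinary}, of type $(j+1,j)$. Points are \emph{parallel} if they have the same one-dimensional subspace.

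A \emph{test configuration} is one in which all elements but at most one are points. Test configurations are closed under minors. By removing the points first, we see that the basic coefficients determine $F$ on all test configurations. Let
\[ V:=\operatorname{span}\{(F(\rho\ba e),F(\rho/e)) : \text{$\rho$ is a configuration of points and $e$ is ordinary}\}\subseteq\K^2. \]
Two parallel points show that $(z_{l+1},z_l)\in V$ for all $l<k$.

In the next three lemmas we assume that $z_m\ne0$ for some fixed $m<k$. In particular $V\neq0$.

\begin{lemma}\label{l.one}
If $\dim V=1$, then $F$ belongs to family \textup{(I)}.
\end{lemma}

\begin{proof}
As $z_m\ne0$, the space $V$ is spanned by a vector $(\lambda,1)$. So $z_i=z_0\lambda^i$ for all $i$, and $z_0\ne0$. Let $N(\rho)=z_0^{|E|}\lambda^{\rho(E)}$. This belongs to (I), with $x_2^k=z_0$, $x_1=\lambda x_2$ and $y_1=y_2=0$. If $e$ has type $(i,j)$, then $N(\rho)=z_iN(\rho/e)$ and $N(\rho\ba e)=\lambda^{i-j}N(\rho/e)$. Thus $N$ satisfies \eqref{e.type} for the type $(i,j)$ provided that
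\begin{equation}\label{e.norm}
z_i=u_{ij}\lambda^{i-j}+v_{ij}.
\end{equation}

This is immediate for $i=j$. Next take three parallel points, namely $e$ and points of colours $j$ and $0$. Then $F(\rho\ba e)=z_0(u_j\lambda+v_j)$ and $F(\rho/e)=z_0z_j$. This pair lies in $V$, so $u_j\lambda+v_j=\lambda z_j=z_{j+1}$, which is \eqref{e.norm} for $i=j+1$. Hence $F=N$ on all test configurations.

For a general type, take $i-j$ independent points of colour $0$, and an element $e$ of colour $j$ with $L_e$ equal to their span. This is a test configuration in which $e$ has type $(i,j)$ and $N(\rho/e)=z_0^{i-j}\ne0$. So \eqref{e.type} for this configuration gives \eqref{e.norm}. Therefore $N$ satisfies the same recursion as $F$, and $F=N$.
\end{proof}

\begin{lemma}\label{l.unique}
If $\dim V=2$, then any Tutte invariant $G$ with the same basic coefficients as $F$ is equal to $F$.
\end{lemma}

\begin{proof}
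Fix a type $(i,j)$ with $d=i-j\ge1$. Take configurations of points $\rho_1,\dots,\rho_d$ with ordinary points $e_1,\dots,e_d$. In their direct sum, replace $e_1,\dots,e_d$ with a single element $e$ of colour $j$, where $L_e=L_{e_1}\oplus\dots\oplus L_{e_d}$. The result is a test configuration $\rho$ in which $e$ has type $(i,j)$, and
\[ (F(\rho\ba e),F(\rho/e))=\Big(\prod_rF(\rho_r\ba e_r),\ \prod_rF(\rho_r/e_r)\Big). \]
By multilinearity, the span of these pairs contains every coordinatewise product of $d$ vectors of $V=\K^2$. In particular it contains $(1,0)$ and $(0,1)$. Since $F$ and $G$ agree on test configurations, they have the same coefficients $u_{ij}$ and $v_{ij}$. So $F=G$.
\end{proof}

\begin{lemma}\label{l.two}
If $\dim V=2$, then $F$ belongs to family \textup{(I)}, \textup{(II)} or \textup{(III)}.
\end{lemma}

\begin{proof}
Family (II) satisfies \eqref{e.type} with $u_{ij}=z_it^{i-j}$ and $v_{ij}=0$. Family (III) satisfies it with $u_{ij}=0$ and $v_{ij}=z_jt^{i-j}$. By Lemma~\ref{l.unique} it is enough to match the basic coefficients of $F$ with those of a member of one of the families.

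We start with the relations of \cite{BR,Za} for coloured points. Two parallel points of colours $j,l$, and three parallel points of colours $j,l,m$, have the values
\[ u_jz_{l+1}+v_jz_l\qquad\text{and}\qquad u_j(u_lz_{m+1}+v_lz_m)+v_jz_lz_m. \]
Both must be symmetric in $j$ and $l$. Since $z_m\ne0$, it follows that
\begin{equation}\label{e.zbr}
v_j(z_l-u_l)=v_l(z_j-u_j),\qquad u_j(z_{l+1}-v_l)=u_l(z_{j+1}-v_j)\qquad(0\le j,l<k).
\end{equation}

Suppose first that all $u_j$ vanish. Then \eqref{e.zbr} gives $v_j=tz_j$ with $t=v_m/z_m$, which matches (III).

Suppose next that all $v_j$ vanish. If some $z_{l+1}$ is nonzero, then \eqref{e.zbr} gives $u_j=tz_{j+1}$ for some $t$, which matches (II). If instead $z_1=\dots=z_k=0$, then $F$ vanishes on every configuration of points with $\rho(E)>0$. This follows by induction: $F(\rho)$ is a multiple of $F(\rho\ba e)$, and if $\rho(E-e)=0$ then $e$ has a type $(i,i)$ with $i\geq1$. But $\rho(E-e)>0$ whenever $e$ is ordinary, so $V\subseteq0\times\K$, a contradiction.

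We may now assume that some $u_j$ and some $v_l$ are nonzero. By \eqref{e.zbr} there are $s,t\in\K$ such that
\begin{equation}\label{e.st}
z_j=u_j+sv_j,\qquad z_{j+1}=tu_j+v_j\qquad(0\le j<k).
\end{equation}
If $st=1$, then $z_i=z_0t^i$, and \eqref{e.norm} holds with $\lambda=t$ whenever $i-j\le1$. Then $F(\rho)=z_0^{|E|}t^{\rho(E)}$ on configurations of points, and $V$ is spanned by $(t,1)$, a contradiction. So $st\neq1$.

Let $0\le j\le k-2$. Let $M$ be a configuration of points spanning a two-dimensional space $L$, and form $\rho$ by adding an element $e$ of colour $j$ with $L_e=L$. Then $e$ has type $(j+2,j)$. For $r=0,1,2$ put
\[ W_r(M):=\sum_{A}s^{|A|-r}\prod_{f\in A}v_{m_f}\prod_{f\in E(M)-A}u_{m_f}, \]
where the sum is over the sets $A\subseteq E(M)$ whose span has dimension $r$. By \eqref{e.st}, we may remove a point $f$ by deleting it with weight $u_{m_f}$ or contracting it with weight $v_{m_f}$, with an extra factor $s$ for contracting a loop and an extra factor $t$ for deleting a coloop. When the contracted set is $A$, exactly $|A|-r$ loops are contracted. In $M$, exactly $2-r$ coloops are deleted. In $\rho$, no point is a coloop while $e$ is present. In $\rho/e$, every point is a loop. Hence
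\begin{equation}\label{e.W}
F(\rho)=\sum_rW_r\,z_{j+2-r},\qquad F(\rho\ba e)=\sum_rW_r\,t^{2-r},\qquad F(\rho/e)=\sum_rW_r\,s^r.
\end{equation}

We claim that the vectors $(W_0,W_1,W_2)$ span $\K^3$ as $M$ varies. If $M$ is the direct sum of two classes of parallel points, then $\sum_rW_rX^r$ is the product of the analogous polynomials, of degree at most one, for the two classes. So it suffices to find two classes with linearly independent polynomials. A single point of colour $l$ gives $u_l+v_lX$. Suppose that these polynomials are all proportional. Since some $u$ and some $v$ are nonzero, each nonzero one has both coefficients nonzero. In particular $u_mv_m\ne0$, because $z_m=u_m+sv_m\ne0$. Two parallel points of colour $m$ give $u_m^2+(2u_mv_m+sv_m^2)X$, and
\[ \det\begin{pmatrix}u_m&v_m\\u_m^2&2u_mv_m+sv_m^2\end{pmatrix}=u_mv_mz_m\neq0. \]
This proves the claim.

Write $u=u_{j+2,j}$ and $v=v_{j+2,j}$. By the claim, \eqref{e.type} and \eqref{e.W} give
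\[ (z_{j+2},z_{j+1},z_j)=u\,(t^2,t,1)+v\,(1,s,s^2). \]
As $st\ne1$, the equations \eqref{e.st} determine $(u_l,v_l)$ from $(z_l,z_{l+1})$. So $(u_j,v_j)=(u,sv)$ and $(u_{j+1},v_{j+1})=(tu,v)$. Thus $u_{j+1}=tu_j$ and $v_j=sv_{j+1}$ for all $0\le j\le k-2$.

Put $a_i=v_{k-1}s^{k-i}$ and $b_i=u_0t^i$. Then $u_j=b_j$, $v_j=a_{j+1}$ and, by \eqref{e.st}, $z_i=a_i+b_i$. These are the basic coefficients of (I) with $x_1^k=v_{k-1}$, $x_2=sx_1$, $y_2^k=u_0$ and $y_1=ty_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.poly}]
We have given coefficients showing that (I)--(III) are Tutte invariants. Conversely let $F$ be a Tutte invariant. If every $z_i$ is zero, then $F$ vanishes on all nonempty polymatroids, by induction, and so lies in (II). If $z_m\ne0$ for some $m<k$, then Lemma~\ref{l.one} or Lemma~\ref{l.two} applies.

If only $z_k$ is nonzero, we use the $k$-dual $\rho^*(A)=k|A|+\rho(A^c)-\rho(E)$ of \cite{Wh}. It exchanges deletion and contraction, and changes the type $(i,j)$ into $(k-j,k-i)$. So $\rho\mapsto F(\rho^*)$ is a Tutte invariant with $z_0\ne0$, and lies in one of the three families. Substitution shows that duality preserves (I), exchanging $x_1$ with $y_2$ and $x_2$ with $y_1$, and that it exchanges (II) and (III).
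\end{proof}

\begin{remark}
For ribbon graphs, type-dependent coefficients give invariants that are neither solutions of \eqref{e.rec} nor monomials like (II) and (III). Let $F(G)=\sum_A2^{|A|-r(A)}$, where $r$ is the rank function of the underlying graph. Then $F(G)=3F(G\ba e)$ if $e$ is a loop, and $F(G)=F(G\ba e)+F(G/e)$ otherwise. Suppose that $F$ also satisfied \eqref{e.rec}. The plane graphs with two and three parallel edges give $2b_o+3a_c=5$ and $5b_o+9a_c=14$, so $a_c=b_o=1$. The one-edge graphs then give $b_c=1$ and $a_o=2$. Two crossing loops in the torus would receive the value $3b_c+2a_o=7$, whereas $F$ gives $9$.

We have not classified the type-dependent invariants of ribbon graphs. We also do not know whether Theorem~\ref{t.five} extends to every commutative ring when the values on $\mathcal S_0\cup\mathcal S_1$ are units.
\end{remark}

\end{document}
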